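# Non-Abelian Fractional Statistics and the Lowest Landau Level on a Riemann Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the lowest Landau level states of $SU(n)_k$ anyons, with an additional rational exchange phase, on a closed surface of any genus. The dimension of the many-body Hilbert space is proved to be a finite sum over the solutions of a Bethe equation. On the torus the count is settled at every positive flux. The formula of Fayyazuddin and Li is the case $n=1$, while Ising and Fibonacci statistics are contained in the case $n=2$.

PACS numbers: 05.30.Pr, 73.43.-f, 11.15.Yc.

In two dimensions, exchanging identical particles may multiply the wavefunction by a phase or by a unitary matrix. The first possibility describes the quasiparticles of the Laughlin states, and the second those of the Moore–Read and Read–Rezayi states [1]. A strong magnetic field confines such anyons to the lowest Landau level (LLL). On a closed surface, $N$ of them then have a finite number $D$ of states.

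Haldane's exclusion statistics [2] predicts $D=\binom{\Phi'+N-1}{N}$, where the number $\Phi'$ of available one-particle states falls linearly with $N$. Fayyazuddin and Li [3] found that the torus requires a correction. For Abelian anyons with exchange phase $e^{i\pi\nu}$, where $\nu$ has denominator $s$, in a flux $\Phi=\Phi'+\nu N$, they obtained
$$
D=s\Phi\,\frac{(\Phi'+N-1)!}{\Phi'!\,N!}.\tag{1}
$$

The Abelian problem has since been taken much further. Klevtsov and Zvonkine [4] solved it for integer $\nu$ in every genus, using Kodaira vanishing and the Riemann–Roch theorem on the symmetric power of the surface. Multilayer states and localized quasiholes are treated in Ref. [5].

Less is known for non-Abelian anyons. Their LLL was studied on the plane in Refs. [6,7], and Levin and Halperin [7] conjectured that their densest Ising states are unique. Non-Abelian exclusion statistics has been derived for spinons in one dimension [8], and quasihole states of electrons have been counted on the thin torus [9]. We know of no analogue of Eq. (1) for the non-Abelian anyon gas itself.

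In this letter we prove such a formula, Eq. (12) below. It applies in every genus to anyons in the fundamental representation of $SU(n)$ at level $k$, with an additional rational Abelian phase. We follow the plan of Ref. [4], with a bundle of conformal blocks in place of a line bundle. We first show that this bundle extends over all collisions of the particles. We then show that the extension has no higher cohomology, and finally compute its Euler characteristic.

The last step uses the index formula of Teleman and Woodward [10]. Bethe sums of the resulting type are familiar as supersymmetric indices [11], and a related residue for $n=2$ occurs in Ref. [12]. Our contribution is the proof that such an index, continued to fractional Abelian statistics, is the actual number of anyon states.

We begin by defining the model. Let $C$ be a compact Riemann surface of genus $g$, and put $M=N+g-1$. Let $\Delta\subset C^N$ be the sum of the diagonals $z_i=z_j$, and $\pi:C^N\to X$ the quotient by permutations. The variety $X$ is smooth and $\pi$ is flat. We call a point of $\Delta$ *simple* if exactly one pair coincides there. The other points of $\Delta$ have codimension two in $C^N$.

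Let $\eta=\sum_i\mu(z_i)$, where $\mu$ is an area form of total area one. Let $\theta\ge0$ be the pull-back, by the Abel map, of the invariant form representing the theta divisor of the Jacobian. The same letters denote the corresponding classes on $X$, and curvatures are normalized as first Chern forms. Since $[\Delta]=M\eta-\theta$ [13], the bundle $\mathcal O(\Delta)$ has a symmetric metric with this curvature. The norm $J$ of its canonical section is the Jastrow factor. Locally it is $\prod_{i<j}|z_i-z_j|$ times a smooth positive function.

The Abelian part of the statistics is a fraction $\alpha=r/s$ in lowest terms. The Jacobian carries a Hermitian holomorphic bundle of rank $s^g$ whose curvature is $\alpha$ times the theta form, times the identity [14]. We pull it back to $X$ and tensor it with the descent of $L^{\boxtimes N}$, where $L$ is a line bundle on $C$ of degree $d$ and curvature $d\cdot\mu$. The result $\mathcal A$ has
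$$
\operatorname{ch}\mathcal A=s^g e^{d\eta+\alpha\theta}.
$$
On the torus it supplies the $s$ components of the wavefunctions of Ref. [3].

For the non-Abelian part, let $\mathcal M$ be the moduli stack of $SL_n$ bundles on $C$, with universal bundle $E$ and positive determinant line bundle $\mathcal L$. The Chern–Simons states of particles at fixed positions are the conformal blocks [15]
$$
V_{z_1,\dots,z_N}=H^0(\mathcal M,\ \mathcal L^k\otimes E_{z_1}\otimes\cdots\otimes E_{z_N}).\tag{2}
$$
They vanish unless $n$ divides $N$. We take $n\ge2$ and $k\ge1$, or else $n=k=1$, where $V$ is trivial and the anyons are Abelian. Two known facts about these spaces are needed.

(A) Attach irreducible representations $R_a$ to distinct points $p_a$. The level of $R_a$ is the value of its highest weight on the highest coroot. If every $R_a$ has level at most $k$, then $\mathcal L^k\otimes\bigotimes_aR_a(E_{p_a})$ has no higher cohomology on $\mathcal M$. If some $R_a$ has level $k+1$, it has no cohomology at all [16].

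(B) On $C^N\setminus\Delta$, the bundle $V$ carries the Knizhnik–Zamolodchikov–Bernard connection [17]. Its flat sections are differentials of weight $h=(n^2-1)/[2n(k+n)]$ in each $z_i$. Near a simple point, with $z=z_i-z_j$ and $\sigma$ the transposition of the two factors in Eq. (2), they obey
$$
\partial_z\psi=\Big[\frac{\sigma-1/n}{(k+n)z}+\text{regular}\Big]\psi .
$$
The monodromy is unitary [18]. Thus $V$ has a permutation-invariant metric of curvature $-h(2g-2)\eta$ times the identity.

A wavefunction $\Psi$ is an antisymmetric section of $V\otimes\pi^*\mathcal A$ over $C^N\setminus\Delta$. Its norm $|\Psi|$ is defined to include the factor $J^\alpha$. The curvature of this norm is $\Phi\eta$, where
$$
\Phi=d+\alpha M-h(2g-2).\tag{3}
$$
Each particle therefore moves in a uniform field of flux $\Phi$, and the only interaction is statistical. Equation (3) is the Dirac quantization condition.

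It remains to fix the behaviour at collisions. By (A), $V$ is still a vector bundle at a simple point, and its fibre there splits into the channels $\sigma=\pm1$. Only one channel is present when $k=1$. Put
$$
\epsilon_\pm=\frac{1/n\mp1}{k+n}.
$$
When both channels are present, $\epsilon_--\epsilon_+$ is not an integer, so the singularity in (B) is nonresonant. Hence there are local holomorphic frames $e_\pm$, of exchange parity $\pm1$, for which $z^{-\epsilon_\pm}e_\pm$ are flat. The two channels have different monodromies, so they are orthogonal, and $|e_\pm|\asymp|z|^{\epsilon_\pm}$.

A holomorphic antisymmetric section has the form $f_-e_-+f_+\,ze_+$, where the coefficients $f_\pm$ are Laurent series in $z^2$. Its two parts have norms comparable to $|z|^{\nu_\pm}|f_\pm|$, with
$$
\nu_-=\alpha+\epsilon_-,\qquad \nu_+=\alpha+1+\epsilon_+=\nu_-+1-\frac{2}{k+n}.\tag{4}
$$
The exchange phases in the two channels are $e^{i\pi\nu_\pm}$. We assume $\nu_-\ge0$, and define the LLL as the space of holomorphic $\Psi$ for which $f_\pm$ contain no negative powers. If $\nu_+<2$, this just says that $|\Psi|$ stays bounded at simple points. Larger exponents are hard-core conditions of the kind allowed in Ref. [3]. No condition is imposed at multiple collisions.

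We now show that these conditions define a vector bundle on all of $X$. Let $\mathrm{pr}:\mathcal M\times C^N\to C^N$ be the projection, and take the antisymmetric part of the derived direct image,
$$
\mathcal F=\big[\pi_*R\,\mathrm{pr}_*(\mathcal L^k\otimes E_{z_1}\otimes\cdots\otimes E_{z_N})\big]^{\rm sgn}.
$$
This is a bounded complex with coherent cohomology, by the finiteness lemma in Sec. 1 of Ref. [10]. It is therefore a vector bundle if each of its derived fibres lies in degree zero.

As $\pi$ is flat, the derived fibre at the divisor $\sum_am_ap_a$ is the cohomology on $\mathcal M$ of $\mathcal L^k\otimes\bigotimes_aZ_{m_a}$. Here $Z_{m_a}$ stands for the bundle associated, at $p_a$, with the module
$$
Z_m=\big[(\mathbb C^n)^{\otimes m}\otimes O_m\big]^{\rm sgn}.
$$
The ring $O_m$ is $\mathbb C[t_1,\dots,t_m]$ modulo the symmetric polynomials without constant term. An element $b\in SL_n[[t]]$ acts by $b(t_1)\otimes\cdots\otimes b(t_m)$.

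Multiplication, followed by projection on the top degree, is a perfect pairing on $O_m$. The top degree is spanned by the Vandermonde determinant, which is antisymmetric. Hence
$$
Z_m^*=\big[(\mathbb C^{n*})^{\otimes m}\otimes O_m\big]^{S_m}.
$$
This is the local Weyl module of $\mathfrak{sl}_n[t]$ whose highest weight is $m$ times that of $\mathbb C^{n*}$ [19].

Recall that a Demazure module $\mathcal D_w(\Lambda)$ is generated, under the affine Borel subalgebra, by the vector of weight $w\Lambda$ in the integrable module of highest weight $\Lambda$. A local Weyl module of $\mathfrak{sl}_n[t]$ is a Demazure module of level one [20]. For every $k\ge1$ it has a filtration by $\mathfrak{sl}_n[t]$-submodules whose quotients are Demazure modules of level $k$ [21]. It thus suffices to prove
$$
H^q\Big(\mathcal M,\ \mathcal L^k\otimes\bigotimes_a\mathcal D_{w_a}(\Lambda_a)^*\Big)=0\qquad(q>0)\tag{5}
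$$
for dominant weights $\Lambda_a$ of level $k$. (Related results in genus zero are in Ref. [22].)

To prove Eq. (5), pull back to the stack $\mathcal M'$ of bundles with a complete flag at each $p_a$. This does not change the cohomology. Each point $p_a$ and each affine simple root define a $\mathbb P^1$-fibration $\varpi$ with total space $\mathcal M'$, as in Sec. 3 of Ref. [10]. The operation $\varpi^*R\varpi_*$ preserves the cohomology of any complex, because $R\varpi_*\mathcal O=\mathcal O$.

Start with the line bundle on $\mathcal M'$ defined by the weights $\Lambda_a$, and apply these operations along reduced words for the $w_a$. The fibre of the result is the cohomology of that line bundle on a product of Bott–Samelson varieties. By the theorem of Kumar and Mathieu [23], this cohomology is $\bigotimes_a\mathcal D_{w_a}(\Lambda_a)^*$, in degree zero and equivariantly. The result is therefore the pull-back of the bundle in Eq. (5), which consequently has the same cohomology as the original line bundle.

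By the Borel–Weil theorem, that line bundle has the cohomology of $\mathcal L^k\otimes\bigotimes_aR_a(E_{p_a})$ on $\mathcal M$, with every $R_a$ of level at most $k$. Fact (A) now gives Eq. (5).

Thus $\mathcal F$ is a vector bundle, with local frame $(e_-,ze_+)$ at simple points. Sections of a vector bundle extend across codimension two, so
$$
D=\dim H^0(X,\mathcal F\otimes\mathcal A).\tag{6}
$$

We next turn to the higher cohomology on $X$. For $0\le\gamma\le\nu_-$, consider the modified norm $|\Psi|_\gamma=J^{-\gamma}|\Psi|$. Its exponents are $\nu_\pm-\gamma$, and its curvature off $\Delta$ is the identity times
$$
\Theta_\gamma=\gamma\theta+(\Phi-\gamma M)\eta .
$$
Let $\Psi$ be a local section of $\mathcal F\otimes\mathcal A$. Adding a smooth local potential of $\Theta_\gamma$ to $\log|\Psi|_\gamma$ gives the logarithm of the norm in a flat unitary bundle. This function is plurisubharmonic off $\Delta$. It is bounded above near simple points, so it extends across them. It then extends across the remaining set, which has codimension two. In particular, $|\Psi|_\gamma$ is locally bounded on all of $C^N$.

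Now choose $\gamma=\max(0,\nu_+-1)$. By Eq. (4),
$$
0\le\nu_--\gamma\le\nu_+-\gamma\le1 .
$$
A negative power in $f_\pm$ would produce an exponent at most $-1$, which is not square integrable. Conversely, sections of $\mathcal F\otimes\mathcal A$ have bounded norm. Hence $\mathcal F\otimes\mathcal A$ is exactly the antisymmetric part of $\pi_*\mathcal S$, where $\mathcal S$ is the sheaf on $C^N$ of sections that are holomorphic off $\Delta$ and locally square integrable for $|\cdot|_\gamma$. This step is the reason the two exponents must differ by at most one.

We use Demailly's theorem [24] in the following form. Suppose that an $N$-dimensional manifold admits a complete Kähler metric, and that a Hermitian bundle on it has Nakano curvature at least $c\,\omega$, where $c>0$ and $\omega$ is any Kähler form. Then every square-integrable $\bar\partial$-closed $(N,q)$-form with values in the bundle, $q\ge1$, is $\bar\partial$ of a square-integrable form.

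Apply this with $\omega=\eta$ to $V\otimes\pi^*\mathcal A\otimes K_{C^N}^{-1}$, giving the canonical bundle a metric of curvature $(2g-2)\eta$. The total curvature is $\Theta_\gamma-(2g-2)\eta$ times the identity. It is at least $c\eta$ whenever
$$
\Phi>2g-2+M\max(0,\nu_+-1).\tag{7}
$$
The complement of $\Delta$, in $C^N$ or in a coordinate ball, admits a complete Kähler metric. The local statement shows that the forms which are locally square integrable together with their $\bar\partial$ give a fine resolution of $\mathcal S$. The global statement then gives $H^q(C^N,\mathcal S)=0$ for $q>0$.

Taking antisymmetric parts and using the Riemann–Roch theorem, we find under condition (7)
$$
D=s^gI(\alpha),\qquad I(\alpha)=\int_X\operatorname{ch}(\mathcal F)\,e^{d\eta+\alpha\theta}\operatorname{td}(X).\tag{8}
$$

The choice $\gamma=\nu_-$ handles small fluxes. Suppose that $N>g$ and $\Psi\ne0$. Every fibre of the Abel map on $X$ is then a projective space of positive dimension. Take a line in one fibre through a point off $\pi(\Delta)$ where $\Psi\neq0$, and lift it to a compact curve in $C^N$. The plurisubharmonicity proved above forces the integral of $\Theta_\gamma$ over this curve to be nonnegative. On the curve $\theta$ vanishes and $\eta$ has positive integral, so $\Phi\ge M\nu_-$. Therefore
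$$
D=0\qquad\text{if }N>g\text{ and }\Phi<M\nu_- .\tag{9}
$$

We now compute the polynomial $I(\alpha)$. Consider the unordered sets $u=\{u_1,\dots,u_n\}$ of power series in $x$, with distinct values at $x=0$, that satisfy
$$
\frac{u_1^{k+n}}{1+xu_1}=\cdots=\frac{u_n^{k+n}}{1+xu_n},\qquad \prod_iu_i=1.\tag{10}
$$
At $x=0$ these are the $\binom{k+n-1}{n-1}$ points of the Verlinde formula, and each point deforms uniquely. For each solution put
$$
Y=\prod_i(1+xu_i),\qquad \rho=x\frac{d\log Y}{dx},\qquad
Q=\frac{\sum_i\prod_{j\ne i}\Big(k+n-\dfrac{xu_j}{1+xu_j}\Big)}{\prod_{i\ne j}(1-u_i/u_j)}.
$$
The derivative in $\rho$ includes the dependence of the $u_i$ on $x$.

We generate the factor $e^{\alpha\theta}$ by an auxiliary $U(1)$ field at a positive integer level $\kappa$. Let $P$ be the universal line bundle. On the stack of $SL_n\times\mathbb C^*$ bundles, put
$$
\mathcal L'=\mathcal L^k\otimes\det R\Gamma(C,P\otimes K_C^{1/2})^{-\kappa}.
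$$
For a representation $R$, let $\mathbb I(R)$ be $R\Gamma$ along $C$ of the associated bundle twisted by $K_C^{1/2}$, and let $R_p$ be the fibre of the associated bundle at a point $p$. Write elements of the maximal torus as $u_i=e^{\xi_i}$ and $w=e^\zeta$, with $\sum_i\xi_i=0$.

The index formula of Ref. [10] states that, for representations $R_j$ and $U$,
$$
\chi\Big(\mathcal L'\otimes e^{\sum_jt_j\mathbb I(R_j)}\otimes U_p\Big)
=\sum\Big[\frac{\det W''}{\prod_{i\ne j}(1-u_i/u_j)}\Big]^{g-1}\operatorname{Tr}_U(u,w),
$$
where
$$
W=\frac{k+n}{2}\sum_i\xi_i^2+\frac\kappa2\zeta^2-\sum_jt_j\operatorname{Tr}_{R_j}(u,w).
$$
The sum is over the formal solutions of $\exp W'=1$ with distinct $u_i$, up to permutation. Derivatives are taken in a basis of the cocharacter lattice. (The sign of $t_j$ is that of the general theorem of Ref. [10], where $\mathcal L$ has level $-\operatorname{Tr}$, and it agrees with Riemann–Roch on the Jacobian. The $SL_2$ example printed there has $t$ reversed.)

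We apply this to
$$
\chi_\kappa=\chi\big(\mathcal L'\otimes P_p^{-N}\otimes\Lambda^NR\Gamma(C,E\otimes L\otimes P)\big).
$$
Scalar automorphisms of $P$ act on this class with weight $-\kappa\deg P$, so only $\deg P=0$ contributes. By the Künneth formula, $\chi_\kappa$ is an Euler characteristic on the product of $X$ and the Jacobian. The bundle there is $\mathcal F$, twisted by the descent of $L^{\boxtimes N}$, by the $\kappa$th power of the theta bundle, and by the Poincaré bundle $\bigotimes_iP_{z_i}\otimes P_p^{-N}$. The Gaussian integral of the last two Chern characters over the Jacobian is $\kappa^ge^{-\theta/\kappa}$. Hence
$$
\chi_\kappa=\kappa^gI(-1/\kappa).\tag{11}
$$

Since $I$ depends on $L$ only through its degree, we may take $L=K_C^{1/2}\big((d+1-g)p\big)$. Let $R$ be the representation with character $w\sum_iu_i$. In K-theory,
$$
R\Gamma(C,E\otimes L\otimes P)=\mathbb I(R)+(d+1-g)R_p .
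$$
The Adams operations obey $\psi^j\mathbb I(R)=\mathbb I(\psi^jR)/j$, by Riemann–Roch along $C$. Therefore
$$
\sum_Nx^N\Lambda^N\mathbb I(R)=\exp\sum_{j\ge1}\frac{(-1)^{j-1}x^j}{j^2}\,\mathbb I(\psi^jR).
$$
With $v=xw$, the last term of $W$ becomes $+\sum_i\operatorname{Li}_2(-vu_i)$, and
$$
\operatorname{Tr}_U=w^{-N}\prod_i(1+vu_i)^{d+1-g}.
$$

The equations for $\xi$ are Eq. (10) with $v$ in place of $x$. The equation for $\zeta$ is $w^\kappa=Y(v)$. The $\xi$ block of $W''$ has the numerator of $Q(v)$ as its determinant. Its Schur complement is the total $\zeta$ derivative of $\kappa\zeta-\log Y(v)$, which is $\kappa-\rho(v)$. Writing $[x^N]$ for the coefficient of $x^N$, we get
$$
\chi_\kappa=[x^N]\sum_u\sum_w\frac{w^{-N}F(v)}{\kappa-\rho(v)},\qquad F=Y^{d+1-g}Q^{g-1}(\kappa-\rho)^g .
$$

The $\kappa$ solutions for $w$ are given by $v=\lambda x\,\varphi(v)$, where $\varphi=Y^{1/\kappa}$ and $\lambda^\kappa=1$. For $v=t\varphi(v)$ and any series $G$, Lagrange inversion gives
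$$
[t^N]\frac{G(v)}{1-v\varphi'/\varphi}=[v^N]\,G\varphi^N .
$$
Take $G=F\varphi^{-N}$ and $t=\lambda x$. Each solution for $w$ then contributes $[v^N]F/\kappa$, so $\chi_\kappa=\sum_u[x^N]F(x)$.

By Eq. (11), this determines the polynomial $I$ at the infinitely many points $-1/\kappa$, and hence everywhere. Equation (8) now gives our result. *For $\nu_-\ge0$ and every flux (3) that satisfies condition (7),*
$$
\boxed{\,D=s^g\,[x^N]\sum_u Y^{d+1-g}\,(1+\alpha\rho)^g\,Q^{g-1}\,}\tag{12}
$$
*where $u$ runs over the solutions of Eq. (10).*

Equations (9) and (12) together cover every flux as soon as $N>g$ and
$$
M\min\Big(\nu_-,\frac{2}{k+n}\Big)>2g-2.\tag{13}
$$
On the torus with $N\ge2$ they cover every $\Phi>0$, including when $\nu_-=0$. There $\Phi=d+\alpha N$ and $[x^N]\,\rho Y^d=(N/d)[x^N]\,Y^d$, so Eq. (12) becomes
$$
D=\frac{s\Phi}{d}\,[x^N]\sum_uY^d .\tag{14}
$$
The right side is a polynomial in $d$, which fixes its meaning at $d=0$. The factor $s\Phi$ of Eq. (1) thus survives for non-Abelian anyons. The binomial coefficient is replaced by a sum over topological sectors, each with its own one-orbital partition function $Y$.

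For $n=1$ we have $Y=1+x$, $Q=1$ and $\nu=\alpha+1$. With $\Phi'=\Phi-\nu M$, Eq. (12) reads
$$
D=s^g\sum_j\binom gj\nu^j\binom{\Phi'+N-g}{N-j}.
$$
This is Eq. (1) when $g=1$, and the formula of Ref. [4] when $\nu$ is an integer.

For $n=2$ the sum can be written with a transfer matrix, of the kind known for spinons [8]. Put $u_1=u$, $u_2=1/u$, $y=u+1/u$ and $U_j=(u^{j+1}-u^{-j-1})/(u-u^{-1})$. Equation (10) says that $u^{k+2}(1+x/u)$ and $u^{-k-2}(1+xu)$ have a common value $a$. Equivalently,
$$
c(y)\equiv U_{k+1}+xU_k=0 .
$$
Let $B$ be the matrix with indices $0,\dots,k$ whose nonzero entries are $B_{j,j+1}=1$. Then $c$ is the characteristic polynomial of the matrix obtained from $B+B^T$ by placing $-x$ in the last diagonal entry. The values $Y=1+xy+x^2$ are therefore the eigenvalues of
$$
T=(1+xB)(1+xB^T).
$$
At a root, direct calculation gives $c'(y)=-aQ$ and $U_k+xU_{k-1}=-a$. So $1/Q$ is the residue of $(U_k+xU_{k-1})/c$, which is the $00$ entry of the resolvent. We obtain
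$$
D_{\rm sphere}=[x^N]\,(T^{d+1})_{00},\qquad D_{\rm torus}=\frac{s\Phi}{d}\,[x^N]\operatorname{Tr}T^d .\tag{15}
$$

Up to Abelian factors, $k=3$ gives Fibonacci statistics and $k=2$ gives Ising statistics. For $k=2$ we have $Y=\tau^2$ with $\tau=1/(y^2-1)$, and the three roots satisfy
$$
\prod(1-t\tau)=(1-t)(1-t^2)-x^2t^2 .
$$
Expanding the logarithm of this identity gives, for even $N$ and $d\ge1$,
$$
D_{\rm torus}=\frac{4s\Phi}{N}\sum_j\binom{N/2}{2j}\binom{d+N/2-j-1}{N-1}.
$$

The opposite orientation of the magnetic field can be treated too. It replaces $V$ by its dual, and we take the LLL to be $H^0(X,\mathcal F^*\otimes\mathcal A)$. The sign of $h$ in Eq. (3) is reversed. The frame dual to $(e_-,ze_+)$ has exponents $\alpha-\epsilon_-$ and $\alpha-1-\epsilon_+$, which again differ by $1-2/(k+n)$.

The arguments for (7) and (9) used only local freeness, the curvature and the exponents. They therefore still hold, with $\nu_-\geq0$ the smaller exponent and $\nu_+$ the larger. Since $c_1(K_X)=\theta+(g-1-N)\eta$, Serre duality shows that $D$ is $(-1)^N$ times the right side of Eq. (12) after the replacement
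$$
(d,\alpha)\to(g-1-N-d,\ 1-\alpha).\tag{16}
$$

We close with two applications to the quantum Hall effect. First take $n=k=2$ and $\alpha=2m-3/8$, with $m$ a positive integer, in the original orientation. The exponents (4) are $2m$ and $2m+1/2$. Up to complex conjugation, these exponents and the associated Temperley–Lieb braid matrices are those of Levin and Halperin [7].

A wavefunction on the plane that grows at most as $|z_i|^\Phi$ is a state on the sphere with flux $\Phi$. Their trial state has $\Phi=2m(N-1)+(N-2)/8$. This flux satisfies (7), and Eq. (3) gives $d+1=N/2$. The coefficient of $x^N$ in $(T^{N/2})_{00}$ is $((BB^T)^{N/2})_{00}=1$. The state is therefore unique for every even $N$, as they conjectured.

Second, take $n=2$ and $\alpha=1$ on the torus, in the opposite orientation. Equations (15) and (16) give
$$
D=[x^N]\operatorname{Tr}T(-x)^{-\Phi}
$$
for every positive integer $\Phi$. Let $S$ be the matrix with $S_{ij}=x^{k-i-j}$ for $i+j\le k$ and zero entries otherwise. It equals $(1-xB)^{-1}$ times the reflection $j\mapsto k-j$, so $S^2=(1-xB)^{-1}(1-xB^T)^{-1}$. Hence $D=[x^N]\operatorname{Tr}S^{2\Phi}$.

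This coefficient counts the ways of placing $k\Phi-N/2$ bosons on a ring of $2\Phi$ orbitals, with at most $k$ in any two neighbouring orbitals. That is the thin-torus rule for the bosonic Read–Rezayi state with $N$ quasiholes [9]. The anyon gas therefore reproduces this count exactly, for every $k$ and at finite size.

Two cases are not settled here. For $g\ge2$, some fluxes lie outside both (7) and (9) when $N\le g$ or when condition (13) fails. We have also not treated boundary conditions whose exponents differ by an amount other than $1-2/(k+n)$. This excludes plain boundedness when $k\ge2$ and $1+2/(k+n)\le\nu_-<2$.

---

[1] G. Moore and N. Read, Nucl. Phys. B **360**, 362 (1991); N. Read and E. Rezayi, Phys. Rev. B **59**, 8084 (1999).

[2] F. D. M. Haldane, Phys. Rev. Lett. **67**, 937 (1991).

[3] A. Fayyazuddin and D. Li, cond-mat/9506032.

[4] S. Klevtsov and D. Zvonkine, Phys. Rev. Lett. **128**, 036602 (2022); arXiv:2506.20363.

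[5] I. Burban and S. Klevtsov, arXiv:2309.04866; M. Abad Aldonza and F. Dupont, arXiv:2509.17515; F. Dupont and S. Klevtsov, arXiv:2605.18089.

[6] S. B. Isakov, G. S. Lozano and S. Ouvry, hep-th/9902028.

[7] M. Levin and B. I. Halperin, arXiv:0812.0381, Sec. III.

[8] H. Frahm and M. Stahlsmeier, cond-mat/9803381; P. Bouwknegt and K. Schoutens, hep-th/9810113.

[9] E. Ardonne, E. J. Bergholtz, J. Kailasvuori and E. Wikberg, J. Stat. Mech. P04016 (2008).

[10] C. Teleman and C. T. Woodward, Ann. Math. **170**, 495 (2009), math/0312154.

[11] F. Benini and A. Zaffaroni, arXiv:1605.06120; C. Closset and H. Kim, JHEP **08**, 059 (2016).

[12] M. Thaddeus, Invent. Math. **117**, 317 (1994).

[13] I. G. Macdonald, Topology **1**, 319 (1962).

[14] Y. Matsushima, Nagoya Math. J. **61**, 161 (1976); S. Mukai, J. Math. Kyoto Univ. **18**, 239 (1978).

[15] Y. Laszlo and C. Sorger, alg-geom/9507002.

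[16] C. Teleman, Invent. Math. **134**, 1 (1998); Ann. Math. **152**, 1 (2000).

[17] D. Bernard, Nucl. Phys. B **309**, 145 (1988); A. Tsuchiya, K. Ueno and Y. Yamada, Adv. Stud. Pure Math. **19**, 459 (1989).

[18] J. E. Andersen and K. Ueno, Invent. Math. **201**, 519 (2015), identify the monodromy with that of the $SU(n)$ Reshetikhin–Turaev theory. Its category is unitary by H. Wenzl, J. Amer. Math. Soc. **11**, 261 (1998).

[19] B. Feigin and S. Loktev, Commun. Math. Phys. **251**, 427 (2004).

[20] V. Chari and S. Loktev, Adv. Math. **207**, 928 (2006).

[21] A. Joseph, "Modules with a Demazure flag," in *Studies in Lie Theory* (Birkhäuser, 2006); K. Naoi, arXiv:1012.5480, Sec. 4.

[22] S. Kato and S. Loktev, Commun. Math. Phys. **368**, 113 (2019).

[23] S. Kumar, Invent. Math. **89**, 395 (1987); O. Mathieu, Astérisque **159–160** (1988).

[24] J.-P. Demailly, Ann. Sci. École Norm. Sup. **15**, 457 (1982).
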